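\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}{Claim}
\newcommand{\mk}{\textsc{MinKnap}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{\textbf{On separating inequalities of arbitrary pitch \\ for the min-knapsack polytope}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A valid inequality for min-knapsack has pitch at most $k$ if any $k$ of its positive coefficients add up to at least its right-hand side. Faenza, Malinovi\'c, Mastrolilli and Svensson showed that, for $k\le 2$, these inequalities can be separated within a factor $1+\epsilon$ in polynomial time. We extend this to every $k$, with a running time of $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}$ times a polynomial that depends on neither $k$ nor $\epsilon$. We also determine when the dependence on $1/\epsilon$ can be made polynomial: assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, this is possible if and only if $k\le 3$. For each fixed $k\geq 41$, it is impossible unless $\mathrm{P}=\mathrm{NP}$.
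\end{abstract}

\section{Introduction}

An instance of the min-knapsack problem (\mk) is an integer program
\begin{equation}\label{eq:mink}
\min c^Tx \;\;\hbox{ s.t. }\;\; p^Tx\ge D,\; x\in\{0,1\}^n
\end{equation}
with nonnegative data. The problem has an FPTAS \cite{IK,Lawler}, but its natural linear relaxation has unbounded integrality gap. When the constraint of \eqref{eq:mink} is part of a larger model, one therefore adds cutting planes, and needs to be able to separate them. Exact separation is NP-hard for cover inequalities \cite{KNT} and for several other classical families \cite{DLZ}. Approximate separation can be easier, as happens for the knapsack cover inequalities \cite{CFLP}.

The \emph{pitch}, introduced by Bienstock and Zuckerberg \cite{BZ04}, arranges all valid inequalities with nonnegative coefficients in a hierarchy. It starts with cover inequalities at pitch $1$ and contains every such inequality at pitch $n$. For set covering, all inequalities of a fixed pitch are implied by an extended formulation of polynomial size \cite{BZ04,BZ18,FHW}. This does not settle the case of \mk, whose description as a set covering problem has exponentially many rows.

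Faenza, Malinovi\'c, Mastrolilli and Svensson \cite{FMMS} gave a \emph{$(1+\epsilon)$-oracle} (see Section \ref{sec:basics}) for the inequalities of pitch at most $2$. It rests on the fact that coefficients in $\{0,1,2\}$ suffice in that case. Bienstock and Zuckerberg \cite{BZ18} then showed, for each fixed $\pi$, how to separate the inequalities with coefficients in $\{0,\dots,\pi\}$ within an additive error $\epsilon$, in time polynomial in $n$ and $1/\epsilon$; see also the joint journal version \cite{BFMMSZ}. To our knowledge, this is the strongest previous result. The degree of the polynomial grows with $\pi$. Rounding an arbitrary pitch-$k$ inequality with error $\epsilon$ calls for $\pi$ of order $k/\epsilon$, so this approach puts both $k$ and $1/\epsilon$ in the exponent of $n$.

In this paper, we give a $(1+\epsilon)$-oracle for every pitch. The pitch $k$ is part of the input, and the running time is $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}$ times a fixed polynomial in the input size; see Section \ref{sec:oracle}. The main step is to compute a short list of supports that contains the support of an almost most violated inequality, for all $k$ at once.

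The oracle of \cite{FMMS} is polynomial in $1/\epsilon$ as well, and one would like the same for every $k$. We show that this holds for $k=3$, and fails for each fixed $k\ge4$ unless $\mathrm{FPT}=\mathrm{W}[1]$; see Section \ref{sec:fully}. For $k\geq 41$ it fails unless $\mathrm P=\mathrm{NP}$, and under the Exponential Time Hypothesis (ETH) the dependence on $\epsilon$ must be exponential in a power of $1/\epsilon$. We do not determine the best such power, nor whether $\mathrm P\neq\mathrm{NP}$ suffices for $4\le k\le 40$.

We use several known ideas. Separation with a fixed support is treated as a linear program in \cite{FMMS}, and running the ellipsoid method with approximate separation is as in \cite{CFLP}. The algorithm for $k=3$ adapts the enumeration of \cite{BZ18}. Sidon sequences were used by Caprara, Carvalho, Lodi and Woeginger \cite{CCLW} to prove hardness of knapsack interdiction, a related bilevel problem that also admits a PTAS \cite{CWZ}.

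\section{Basics}\label{sec:basics}

We write $v(X)=\sum_{i\in X}v_i$ and $a^+=\max\{a,0\}$. Items of zero profit are irrelevant, so we assume $0<p_1\le\dots\le p_n\le D\le p([n])$. A set $X\subseteq[n]$ is \emph{feasible} if $p(X)\ge D$. An inequality $w^Tx\ge1$ with $w\ge0$ is valid if $w(X)\ge1$ for all feasible $X$. It has \emph{pitch at most $k$} if $w(I)\ge1$ for all $I\subseteq\supp(w)$ with $|I|=k$. We call $w_i$ the \emph{weight} of item $i$. Truncating weights at $1$ preserves both properties, so we let
$$W_k=\{w\in[0,1]^n: w^Tx\ge 1\hbox{ is valid and has pitch at most }k\},\qquad \nu_k(x)=\min_{w\in W_k}w^Tx .$$
The set $W_k$ is the union, over $T\subseteq[n]$, of the polytopes
\begin{align*}
\Pi_T=\{w\in[0,1]^n:\ & \supp(w)\subseteq T,\quad w(X)\ge1\hbox{ for all feasible }X,\\ & w(I)\ge1\hbox{ for all }I\subseteq T\hbox{ with }|I|=k\}.
\end{align*}

Let $\cF_k$ consist of all valid inequalities of pitch at most $k$ and of the \emph{natural relaxation} $p^Tx\ge D$, $0\le x\le1$. Following \cite{FMMS}, a \emph{$(1+\epsilon)$-oracle} for $\cF_k$ receives a point $\bar x$. It returns either an inequality of $\cF_k$ violated by $\bar x$, or a point $\bar y$ with $\bar x\le\bar y\le(1+\epsilon)\bar x$ that satisfies $\cF_k$. Its running time must be polynomial for each fixed $\epsilon$. The oracle is \emph{fully polynomial} if this time is also polynomial in $1/\epsilon$.

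The first two operations below appear in similar forms in \cite{FMMS,BZ18}.

\begin{lemma}\label{lem:ops}
Let $w\in W_k$.
\begin{enumerate}[i)]
\item Let $w(J)<1$. Setting the weights in $J$ to $0$, dividing the others by $1-w(J)$ and truncating at $1$ gives a vector in $W_k$.
\item If $i<j$ and $w_i>w_j$, then exchanging $w_i$ and $w_j$ gives a vector in $W_k$.
\item Let $\tau$ be the $k$-th smallest positive weight, or $\tau=1$ if $|\supp(w)|<k$. Then
\begin{equation}\label{eq:deficit}
\sum_{i\in\supp(w)}(\tau-w_i)^+\le k\tau-1 .
\end{equation}
Conversely, any nonnegative vector that satisfies \eqref{eq:deficit} for some $\tau$ has pitch at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), each feasible $X$ has $w(X\setminus J)\ge1-w(J)$, and the support only shrinks. For ii), a feasible set $X$ loses weight only if $i\in X$ and $j\notin X$. Its new weight is then the old weight of the feasible set $(X\setminus\{i\})\cup\{j\}$. For iii), the left-hand side of \eqref{eq:deficit} is $k\tau$ minus the sum of the $k$ smallest positive weights, or at most $k-1$ if $|\supp(w)|<k$. Conversely, \eqref{eq:deficit} gives $w(I)\ge k\tau-\sum_{i\in I}(\tau-w_i)^+\ge1$ for each $k$-subset $I$ of the support.
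\end{proof}

\begin{lemma}\label{lem:round}
Let $\bar x$ satisfy the natural relaxation, and let $\nu_k(\bar x)\ge\gamma$ with $0<\gamma\le1$. Then the point given by $\bar y_i=\min\{1,\bar x_i/\gamma\}$ satisfies $\cF_k$.
\end{lemma}

\begin{proof}
The natural relaxation holds because $\bar x\le\bar y\le1$. Let $w\in W_k$ and $J=\{i:\bar y_i=1\}$. If $w(J)\ge1$ we are done. Otherwise Lemma \ref{lem:ops}.i) gives $\sum_{i\notin J}w_i\bar x_i\ge\gamma(1-w(J))$, hence $w^T\bar y\ge1$.
\end{proof}

\section{A $(1+\epsilon)$-oracle for every pitch}\label{sec:oracle}

Our main result is the following. Here $\poly$ denotes a fixed polynomial in the encoding length of $p$, $D$ and $\bar x$.

\begin{theorem}\label{thr:oracle}
There is an algorithm that, given a \mk\ instance, an integer $k\geq 1$ and $\epsilon\in(0,1/2]$, is a $(1+\epsilon)$-oracle for $\cF_k$ and runs in time $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}\cdot\poly$.
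\end{theorem}

In the rest of the section, $1/\epsilon\ge20$ is an integer and $\bar x\in[0,1]^n$. The \emph{cost} of $w$ is $w^T\bar x$. Let $N=n/\epsilon$ and $\Gamma=\{0,1/N,\dots,1\}$. Rounding all weights up to $\Gamma$ preserves the support and raises the cost by at most $\epsilon$. The key step is to restrict the supports that have to be examined.

\begin{lemma}\label{lem:list}
In time $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}\cdot\poly$ one can compute a list $\cT$ of subsets of $[n]$ with the following property. For each $k$ with $\nu_k(\bar x)\le1$, some $w\in W_k$ with $\supp(w)\in\cT$ has cost at most $\nu_k(\bar x)+8\epsilon$.
\end{lemma}

We prove Lemma \ref{lem:list} in Section \ref{sec:supports} and Theorem \ref{thr:oracle} in Section \ref{sec:algorithm}.

\subsection{Restricting the set of supports}\label{sec:supports}

Call item $i$ \emph{heavy} if $\bar x_i\ge\epsilon^2$, and \emph{light} otherwise. Let $H$ and $\Lambda$ be the sets of heavy and light items. We build a list for each.

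Partition $H$ into $r=O(\epsilon^{-1}\log(1/\epsilon))$ classes, within each of which the values $\bar x_i$ differ by a factor of at most $1+\epsilon$. The list $\cT_H$ consists of all sets that take from each class some number of its items of largest index, this number being $0$ or of the form $\lceil(1+\epsilon^3)^j\rceil$ with $j\in\Zz_{\ge0}$. Since $(\ln n)^r\le r!\,n$, we have
$$|\cT_H|\le \big(O(\epsilon^{-3}\log n)\big)^r\le 2^{O(\epsilon^{-1}\log^2(1/\epsilon))}\,n.$$

\begin{myclaim}\label{cl:heavy}
If $w\in W_k$ has cost $\nu\le1$, then some $w'\in W_k$ with $\supp(w')\cap H\in\cT_H$ has cost at most $\frac{1+\epsilon}{1-\epsilon}\nu$.
\end{myclaim}

\begin{proof}
Note that $w(H)\le\epsilon^{-2}$. By Lemma \ref{lem:ops}.ii), we can sort the weights in each class so that they are nondecreasing in the index. This multiplies the cost by at most $1+\epsilon$, and the support now consists of the last items of each class. In each class, round their number down to an allowed value by discarding those of smallest weight. At most an $\epsilon^3$ fraction is discarded, so the discarded set $J$ has weight at most $\epsilon^3w(H)\le\epsilon$. Apply Lemma \ref{lem:ops}.i).
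\end{proof}

We turn to the light items. Consider all choices of a prefix $U=\Lambda\cap[j]$ with $0\le j\le n$, of $\rho'\in\{0\}\cup\{p_i/g: i\in[n],\,0<g\in\Gamma\}$, of $\tau\in\Gamma$, and of integers $0\le a,b\le nN$. For each choice, solve
\begin{equation}\label{eq:dp}
\begin{array}{ll}
\min & p(U\setminus\supp(v))\\[.5ex]
\hbox{s.t.} & v\in\Gamma^U,\qquad p_i\le\rho' v_i\ \hbox{ for } i\in\supp(v),\\[.5ex]
& \sum_{i\in\supp(v)}N(\tau-v_i)^+=a,\qquad \sum_{i\in U}\lceil N\bar x_iv_i\rceil=b.
\end{array}
\end{equation}
This takes time polynomial in the input size and $N$, by dynamic programming over the partial sums of the last two constraints. If \eqref{eq:dp} is feasible, take an optimal solution $v$ and put $(\Lambda\setminus U)\cup\supp(v)$ in the list $\cT_\Lambda$. The choice $j=0$ shows that $\Lambda\in\cT_\Lambda$.

\begin{myclaim}\label{cl:light}
For each $w\in W_k$ there is $w'\in W_k$ of cost at most $(w^T\bar x+4\epsilon)/(1-\epsilon)$, with $\supp(w')\cap H=\supp(w)\cap H$ and $\supp(w')\cap\Lambda\in\cT_\Lambda$.
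\end{myclaim}

\begin{proof}
If at most $1/\epsilon$ light items have weight $0$, raise their weights to $1$. This costs at most $\epsilon$, and the support now contains $\Lambda$.

Otherwise, let $A$ consist of the $1/\epsilon$ light items of weight $0$ with largest index. Let $U$ be the set of light items preceding all of $A$, and let $q=\min_{i\in A}p_i$. Split $U$ into the set $U_0$ of items of weight $0$ and the rest $U_+$. Let $\rho$ be the smallest number such that
\begin{equation}\label{eq:rho}
\rho\ge q/\epsilon\qquad\hbox{and}\qquad\sum_{i\in U_+}(p_i/\rho-w_i)^+\le1 .
\end{equation}
Note that $p_i\le q\le\epsilon\rho$ for $i\in U$. We first show that
\begin{equation}\label{eq:supply}
\hbox{for each $t\in[0,1]$, some $Z\subseteq A\cup U_+$ has $p(Z)\ge t\rho$ and $w(Z)\le t+\epsilon$.}
\end{equation}
If $\rho=q/\epsilon$, take $Z=A$. If not, the sum in \eqref{eq:rho} equals $1$, so $E=\{i\in U_+:p_i/\rho>w_i\}$ has $p(E)\ge\rho$. A minimal $Z\subseteq E$ with $p(Z)\ge t\rho$ then satisfies $w(Z)\le p(Z)/\rho\le t+\epsilon$.

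Obtain $u$ from $w$ by raising the weights in $A$ to $1$, raising $w_i$ to $\max\{w_i,p_i/\rho\}$ for $i\in U_+$, and rounding up to $\Gamma$. Then $u\in W_k$, and the three steps cost at most $\epsilon$, $\epsilon^2$ and $\epsilon$ respectively. Let $\tau$ be given by Lemma \ref{lem:ops}.iii) for $u$. Let $\rho'=\max_{i\in U_+}p_i/u_i\le\rho$, with $\rho'=0$ if $U_+=\emptyset$. For suitable $a$ and $b$, the restriction of $u$ to $U$ is feasible for \eqref{eq:dp}, with value $p(U_0)$.

Let $v$ be the optimal solution computed for these parameters, and let $u'$ be equal to $v$ on $U$ and to $u$ elsewhere. Every light item outside $U$ has positive weight in $u$, so $\supp(u')\cap\Lambda\in\cT_\Lambda$. The constraint involving $b$ shows that $u'$ costs at most $n/N=\epsilon$ more than $u$. The constraint involving $a$ shows that $u'$ satisfies \eqref{eq:deficit}, so it has pitch at most $k$.

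Now let $X$ be feasible with $u'(X)<1$. Then $X\cap A=\emptyset$. Put $t=v(X\cap U)<1$. By optimality of $v$,
$$p(X\cap U)\le p(U\setminus\supp(v))+\rho' t\le p(U_0)+\rho t .$$
With $Z$ as in \eqref{eq:supply}, the disjoint union $(X\setminus U)\cup U_0\cup Z$ is therefore feasible. Hence
$$1\le w(X\setminus U)+t+\epsilon\le u'(X)+\epsilon .$$
We can thus take for $w'$ the truncation of $u'/(1-\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Let $\cT$ consist of all unions of a set in $\cT_H$ and a set in $\cT_\Lambda$. Apply Claim \ref{cl:heavy} and then Claim \ref{cl:light} to a vector of cost $\nu=\nu_k(\bar x)$. The resulting cost is at most $\frac{1+\epsilon}{(1-\epsilon)^2}\nu+\frac{4\epsilon}{1-\epsilon}\le\nu+8\epsilon$.
\end{proof}

\subsection{The oracle}\label{sec:algorithm}

\begin{myclaim}\label{cl:fixed}
Given $T\subseteq[n]$, in time polynomial in the input size and $1/\epsilon$ one can either find $w\in\Pi_T$ of cost less than $1$, or conclude that $Q=\{w\in\Pi_T:w^T\bar x\le1-2\epsilon\}$ is empty.
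\end{myclaim}

\begin{proof}
Given a strong separation oracle for a rational polytope with known facet complexity, the ellipsoid method finds a point in it or proves it empty in oracle-polynomial time \cite[Section 6.4]{GLS}. We run it on $Q$.

For a query $w$, first check all constraints other than validity; for the $k$-subsets of $T$ this is done by sorting. If they hold, round $w$ up to $\tilde w\in\Gamma^n$, and compute by dynamic programming a set $X$ of maximum profit with $\tilde w(X)<1$. If $X$ is feasible, then $w$ violates $w(X)\ge1$, and we return this constraint. If not, then $\tilde w\in\Pi_T$ has cost at most $1-\epsilon$, and we stop and output it.

All answers given before stopping are correct for $Q$. So if we never stop in this way, the method either proves $Q$ empty or returns a point of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:oracle}]
Consider Algorithm \ref{algo}. If it reaches Step 4, then $\nu_k(\bar x)>1-10\epsilon$ by Lemma \ref{lem:list} and Claim \ref{cl:fixed}. By Lemma \ref{lem:round}, the output satisfies $\cF_k$, and $\bar x\le\bar y\le(1+20\epsilon)\bar x$. Rescaling $\epsilon$ by a constant concludes the proof.
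\end{proof}

\begin{algorithm}[h!]
\caption{}\label{algo}
\begin{algorithmic}[1]
\STATE If $\bar x$ violates an inequality of the natural relaxation, return it.
\STATE Compute the list $\cT$ of Lemma \ref{lem:list}.
\STATE Apply Claim \ref{cl:fixed} to each $T\in\cT$. If a vector $w$ is found, return $w^Tx\ge1$.
\STATE Return the point $\bar y$ with $\bar y_i=\min\{1,\bar x_i/(1-10\epsilon)\}$.
\end{algorithmic}
\end{algorithm}

\section{Fully polynomial oracles}\label{sec:fully}

We now ask whether the exponential factor in Theorem \ref{thr:oracle} can be removed.

\begin{theorem}\label{thr:fully}
Let $k$ be fixed.
\begin{enumerate}[i)]
\item If $k\le3$, then $\cF_k$ has a fully polynomial $(1+\epsilon)$-oracle.
\item If $k\ge4$, then it has none unless $\mathrm{FPT}=\mathrm W[1]$.
\item If $k\ge41$, then it has none unless $\mathrm P=\mathrm{NP}$. Moreover, under ETH there is $\delta>0$ such that no $(1+\epsilon)$-oracle for $\cF_k$ runs in time $2^{(1/\epsilon)^\delta}\cdot\poly$.
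\end{enumerate}
\end{theorem}

Part i) is proved in Section \ref{sec:three}. Sections \ref{sec:models} and \ref{sec:gadget} develop a construction that is used for part iii) in Section \ref{sec:np}, and for part ii) in Section \ref{sec:w1}.

\subsection{When $k\le3$}\label{sec:three}

The cases $k\le2$ are proved in \cite{FMMS}, so let $k=3$.

\begin{myclaim}\label{cl:twelve}
Every vertex $w$ of $\Pi_T$ has entries in $\frac1{12}\Zz$.
\end{myclaim}

\begin{proof}
Apart from constraints that fix or bound a single entry by $0$ or $1$, the polytope is described by $w_i+w_j\ge1$ for some pairs in $T$ and by $w(I)\ge1$ for all triples in $T$. For each $\alpha\in(0,1/2)$ such that $\alpha$ or $1-\alpha$ occurs in $w$, add a parameter $t_\alpha$ to the entries equal to $\alpha$, and subtract it from those equal to $1-\alpha$. Tight bounds and tight pairs stay tight.

Every tight triple carries the three smallest values of $w$ on $T$. So all tight triples impose the same equation $\sum_\alpha n_\alpha t_\alpha=0$, with integers $|n_\alpha|\le3$. Since $w$ is a vertex, there is at most one $\alpha$, and for it there is a tight triple and $n_\alpha\ne0$. Tightness gives $n_\alpha\alpha\in\frac12\Zz$.
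\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:fully}.i)]
By Claim \ref{cl:twelve}, $\nu_3(\bar x)$ is attained by a vector with entries in $\frac1{12}\Zz$. As in \cite{BZ18}, guess for each of the twelve positive values the three items of largest index with that weight, or all of them if there are fewer. Each remaining item may receive weight $0$, or a value for which three items of larger index were guessed.

For such assignments, the pitch is at most $3$ if and only if this holds among the guessed items; we discard the other guesses. A subset of the support of weight less than $1$ then has at most two items. They can be replaced by guessed items with the same weights and no smaller profits. Hence the inequality is valid if and only if $p([n]\setminus\supp(w))+\pi<D$, where $\pi$ is the largest profit of a set of guessed items of weight less than $1$.

Each remaining item thus chooses between $0$ and its smallest allowed positive value, if it has one. After scaling $p$ and $D$ to integers, minimizing $w^T\bar x$ is a \mk\ instance. Running the FPTAS for each of the $n^{O(1)}$ guesses gives $w\in W_3$ with $w^T\bar x\le(1+\epsilon)\nu_3(\bar x)$. After checking the natural relaxation, we return $w^Tx\geq 1$ if it is violated, and otherwise apply Lemma \ref{lem:round} with $\gamma=1/(1+\epsilon)$.
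\end{proof}

\subsection{Instances with repeated items}\label{sec:models}

From now on, $k\ge4$ is fixed and $\tau=1/k$. We need a way to force some weights to take prescribed values. An \emph{anchor} consists of a number $\omega$ with $\tau<\omega\le\min\{1/3,5\tau/3\}$, an even integer $d$, a set $G\subseteq[\omega,1/2)\cap\frac1d\Zz$, and a list $\cE$ of $O(d^2)$ multisets of $G$, each with sum $1$, such that:
\begin{enumerate}[({A}1)]
\item no multiset of $G$ has sum in $[\frac12,\frac{1+\omega}2)$, and some multiset $J$ has sum $\frac{1+\omega}2$;
\item if $f:G\to\mathbb R$ satisfies $|\sum_{g\in E}f(g)-1|\le s$ for all $E\in\cE$, then $|f(g)-g|=O(ds)$ for all $g\in G$.
\end{enumerate}

\begin{myclaim}\label{cl:anchor}
For every $k\ge4$ there is an anchor with $\omega\in G$ and $d\le2k$. For $k\ge41$ and every positive multiple $d$ of $240k$, there is an anchor with $\omega=\tau+4/d$.
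\end{myclaim}

\begin{proof}
For the first statement, let $k'$ be the largest odd integer smaller than $k$. Take $\omega=1/k'$, $d=2k'$ and $G=\{\omega\}$, with $\cE$ containing only the multiset of $k'$ copies of $\omega$.

For the second, note that $\omega\le1/40$. Let
$$G=\Big\{\frac15,\frac{1+\omega}4,\frac4{15}\Big\}\cup\Big(\Big[\frac5{16},\frac38\Big]\cap\frac1d\Zz\Big).$$
Let $\cE$ consist of all triples with sum $1$, of five copies of $\frac15$, and of $\{\frac15,\frac4{15},\frac4{15},\frac4{15}\}$.

Single elements are smaller than $\frac12$, and three elements sum to at least $\frac35$. A pair containing $\frac15$ has sum at most $\frac7{15}$ or at least $\frac{41}{80}\ge\frac{1+\omega}2$. The smallest sum of any other pair is $\frac{1+\omega}2$. This proves (A1).

For (A2), let $\phi(t)=f(\frac13+t)-(\frac13+t)$. Then $\phi(t)+\phi(t')+\phi(t'')=O(s)$ whenever $t+t'+t''=0$. In particular $\phi(0)=O(s)$. For multiples $t$ of $1/d$ we also get $\phi(-t)=-\phi(t)+O(s)$ if $|t|\le\frac1{48}$, and $\phi(t+\frac1d)=\phi(t)+\phi(\frac1d)+O(s)$ if $0\le t<\frac1{48}$. So $\phi(t)=\alpha t+O(ds)$ for $|t|\le\frac1{48}$, where $\alpha=d\,\phi(\frac1d)$.

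This estimate extends to $t\in(\frac1{48},\frac1{24}]$, as $-t$ is the sum of two multiples of $1/d$ in $[-\frac1{48},0]$. It then extends to $t=-\frac1{15}$ and $t=-\frac1{12}+\frac\omega4$, as $-t$ is the sum of two multiples of $1/d$ in $[0,\frac1{24}]$. The last two multisets of $\cE$ give $f(\frac15)=\frac15+O(s)$ and $\phi(-\frac1{15})=O(s)$. Hence $\alpha=O(ds)$, and (A2) follows.
\end{proof}

A \emph{model} consists of an anchor, a demand $D$, a set of \emph{types} and a set $C$ of \emph{selectors}. Types stand for items with many copies, and selectors for single items. Each has a rational profit in $[1,D]$ and a nonnegative rational \emph{mass}, which is $0$ unless specified. Some types are \emph{fixed}, that is, have a prescribed weight. These are a type $Z_0$ of weight $\tau$ and, for each $g\in G$, an \emph{anchor type} of weight $g$ and profit $gD$.

Given $U\subseteq C$, consider multisets $X$ of types and of distinct selectors from $U$. We call $X$ \emph{feasible} if $p(X)\ge D-p(C\setminus U)$. A \emph{solution} consists of $U$ and of weights $w\ge\tau$ on the types and on $U$, as prescribed on fixed types, with $w(X)\ge1$ for all feasible $X$. Its \emph{cost} is the sum of mass times weight over the types and $U$. We require of a model that, for every $U$, each feasible multiset of fixed types has prescribed weight at least $1$.

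\begin{lemma}\label{lem:transfer}
Given a model, $\Theta\ge0$ and $\eta\in(0,1]$, one can construct a \mk\ instance, a point $\bar x$ in its natural relaxation and $\epsilon>0$ such that:
\begin{enumerate}[i)]
\item if some solution costs at most $\Theta$, then $(1+\epsilon)\nu_k(\bar x)<1$;
\item if every solution costs at least $\Theta+\eta$, then $\nu_k(\bar x)\ge1$.
\end{enumerate}
The time needed and $1/\epsilon$ are polynomial in the encoding length of the data, $D$, $d$, $\Theta$, $1/\eta$ and the total mass.
\end{lemma}

A $(1+\epsilon)$-oracle must return an inequality in case i) and a point in case ii), so it distinguishes the two.

\begin{proof}
Let $\mu$ be $1+\Theta$ plus the total mass. Let $\cE'$ be $\cE$ together with the multiset of $k$ copies of $Z_0$. For a large $M'\ge\mu$, add $M'$ to the mass of a fixed type for each of its occurrences in $\cE'$, and let $\mu'$ be the new total mass. Replace each type by $N'=\lceil8D\mu'/\eta\rceil$ items that share its mass equally, and each selector by one item. This gives an instance with demand $D$ and a vector $m$ of masses. Put $\Theta'=M'|\cE'|+\Theta$.

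A solution of cost at most $\Theta$ gives a valid inequality, with weight $0$ on $C\setminus U$. Its pitch is at most $k$, since all positive weights are at least $\tau$. Thus $\nu_k(m)\le\Theta'$.

Conversely, let $w\in W_k$ satisfy $w^Tm<\Theta'+\eta/2$. The items of weight $0$ form an infeasible set, so there are fewer than $D$ of them. In particular, each type has at least $k$ copies in the support. Let $U=C\cap\supp(w)$. Let $\bar w$ agree with $w$ on $U$, and give each type the average weight of its copies in the support. By averaging over distinct copies, $\bar w(X)\ge1$ if $X$ has exactly $k$ members, or if $X$ is feasible and has fewer. In particular $\bar w(E)\ge1$ for $E\in\cE'$. The missing copies have total mass at most $D\mu'/N'\le\eta/8$, so
$$M'\sum_{E\in\cE'}(\bar w(E)-1)+\mathrm{cost}(\bar w)<\Theta+\tfrac58\eta ,$$
where the cost refers to the original masses.

By (A2), every fixed type is within $\zeta=O(d\mu/M')$ of its prescribed weight. Combining any type or selector of $U$ with $k-1$ copies of $Z_0$ shows that its weight is at least $\tau-k\zeta$. Reset the fixed types to their prescribed weights, and add $k\zeta$ to all other weights. All weights are now at least $\tau$, and a multiset with at most $k$ members that are not all fixed has not lost weight. So we obtain a solution. For $M'$ a large enough multiple of $d\mu^2/\eta$, we have $k\zeta\mu\le\eta/4$, and the solution costs less than $\Theta+\eta$. Hence $\nu_k(m)\ge\Theta'+\eta/2$ in case ii).

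Finally, let $\bar x=m/(2\Theta'+\eta)\le 1$ and $\epsilon=\eta/(4\Theta'+2\eta)$. Double the demand, and add an item $e$ with $p_e=D$, $\bar x_e=1$ and an item $h$ with $p_h=2D$, $\bar x_h=1/2$. The natural relaxation now holds. In case i), extending the inequality by $w_e=0$ and $w_h=1$ gives $\nu_k(\bar x)\le1-\epsilon$. In case ii), take any $w\in W_k$ of the new instance. Then $w_h=1$, and the old items satisfy a valid inequality of pitch at most $k$ with right-hand side $1-w_e$. So $w^T\bar x\ge w_e+\frac12+\frac12(1-w_e)\ge1$.
\end{proof}

\subsection{Encoding a quadratic function}\label{sec:gadget}

Let $(V,E)$ be a graph with numbers $m_{uv}\ge0$ on the edges and $m_v\ge\sum_{u:uv\in E}m_{uv}$ on the vertices. We describe models whose cost encodes
$$F(y)=\sum_{v\in V}m_vy_v+\sum_{uv\in E}m_{uv}(1-y_u)(1-y_v),\qquad y\in\{0,1\}^V,$$
where $y$ is determined by the chosen selectors.

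Fix an anchor and positive integers $R,L,M$, and put $\eta=(\omega-\tau)/(2R)$. Apart from the anchor types, each type or selector is \emph{large} or \emph{small}, and has an integer \emph{index} $a$ and an \emph{offset} $o$. Its profit $p$ and its \emph{nominal weight} $\hat w$ are as follows:
$$\begin{array}{lll}
\hbox{large:} & p=L-10a+o, & \hat w=\frac{1-\tau}2-\eta a,\\[.5ex]
\hbox{small:} & p=10a+o+2, & \hat w=\tau+\eta a .
\end{array}$$
There are three groups.
\begin{itemize}
\item \emph{Ruler types} have offset $0$. They are large types $A_a$ of index $a=0,\dots,R$, and small types $Z_a$ of index $a$, for $a$ in a subset of $\{0,\dots,R+1\}$ that contains $0$, $R$ and $R+1$. Let $\cR$ be the list of all triples $\{A_a,A_b,Z_{a+b}\}$, together with the multiset $\{A_R\}\cup J$, where $J$ is as in (A1). These multisets have nominal weight $1$. Each occurrence in $\cR$ contributes $M$ to the mass of a type.
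\item \emph{Special types} have indices in $[1,R]$. For $v\in V$ there is a large type $Y_v$ of offset $3$ and mass $m_v$, and a large type $B_v$ of offset in $[\frac52,4]$ and mass $K=\sum_um_u$. For $uv\in E$ there is a small type $S_{uv}$ of index $a(Y_u)+a(Y_v)-1$, offset $4$ and mass $m_{uv}$. We write $m_t$ for the mass of a special type $t$.
\item Selectors are small, with indices in $[1,R]$ and offsets in $[\frac52,4]$.
\end{itemize}
Consider a triple made of two large types and one small member. Let $g$ be the small index minus the two large ones, so that the nominal weight of the triple is $1+\eta g$. The triple is \emph{critical} if $g=-1$ and it contains no ruler type. We require:
\begin{enumerate}[(C)]
\item every critical triple is of the form $\{Y_u,Y_v,S_{uv}\}$, or $\{Y_v,B_v,c\}$ with $c\in C$.
\end{enumerate}
To obtain (C) we will use \emph{Sidon numbers} $\sigma_i=i+2\ell i^2$, $i\in[\ell]$. The sum $\sigma_i+\sigma_j$ determines $i+j$ and $i^2+j^2$, hence the multiset $\{i,j\}$.

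For a \emph{target} $p^*\in[0,p(C)]$, set $D=2L+1+p(C)-p^*$. Given $U\subseteq C$, write $\Delta=p(U)-p^*$. A multiset is then feasible if and only if its profit is at least $2L+1+\Delta$. We take $L$ large enough, but polynomial in $R$, $d$ and $p(C)$, so that for every $U$:
\begin{enumerate}[(L1)]
\item any large type together with $J$ is feasible;
\item if a feasible multiset $X$ with at most $k$ members consists of $b$ large types, anchor types of total weight $\gamma$, and small members, then $b/2+\gamma\ge1$.
\end{enumerate}
For (L2), note that $b/2+\gamma\in\frac1d\Zz$, and that it differs from $p(X)/D$ by $O((R+p(C))/L)$. The case $b=0$ gives the requirement on fixed types in the definition of a model.

A triple as above is feasible if and only if
\begin{equation}\label{eq:triple}
10g+(\hbox{sum of its three offsets})+1\ge\Delta .
\end{equation}
Suppose $|\Delta|\le1/2$. Then the triple is feasible if $g\ge0$, and a feasible triple with $g<0$ is critical. All triples $\{Y_u,Y_v,S_{uv}\}$ are feasible. Define $y\in\{0,1\}^V$ by setting $y_v=1$ if and only if some critical triple $\{Y_v,B_v,c\}$ with $c\in U$ is feasible.

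For a solution $(U,w)$, let $s=\sum_{X\in\cR}(w(X)-1)$. The contribution of the types described so far to its cost, and the nominal value of this contribution, are
$$\Phi=M|\cR|+Ms+\sum_{t\ \mathrm{special}}m_tw_t,\qquad\Phi_0=M|\cR|+\sum_{t\ \mathrm{special}}m_t\hat w_t .$$

\begin{lemma}\label{lem:gadget}
Let $U\subseteq C$.
\begin{enumerate}[i)]
\item If $\Delta=0$, there is a solution $(U,w)$ with $\Phi=\Phi_0+\eta F(y)$, in which all weights are at least nominal, with equality on $U$ and on the ruler types.
\item In every solution $(U,w)$, large types weigh at least $(1-\omega)/2$. If $\Delta\le-1$, then $s\ge\tau$.
\item Let $(U,w)$ be a solution with $|\Delta|\le1/2$. Then $s\ge0$, and $|w_t-\hat w_t|\le9Rs$ for ruler types $t$. The numbers $\xi_t=(w_t-\hat w_t+18Rs)/\eta$ are nonnegative for special types and for selectors in $U$, and
$$\sum_{t\ \mathrm{special}}m_t\xi_t+K\sum_{c\in U}\xi_c\ge F(y).$$
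\end{enumerate}
\end{lemma}

\begin{proof}
i) Start from the nominal weights. Add $\eta y_v$ to $Y_v$, and $\eta(1-y_u)(1-y_v)$ to $S_{uv}$. This gives the stated value of $\Phi$. All weights are at least $\tau$, and large types weigh at least $(1-\omega)/2\geq 1/3$. Let $X$ be feasible with fewer than $k$ members, and let $b,\gamma$ be as in (L2).

If $b=0$ or $b\ge3$, then $w(X)\ge1$. If $b=1$, then $\gamma\ge1/2$, so $\gamma\ge(1+\omega)/2$ by (A1), and $w(X)\ge1$. Let $b=2$. Two large types have profit at most $2L$, so $X$ has further members. If these include an anchor type or two small members, then $w(X)\ge1-\omega+\min\{\omega,2\tau\}=1$. Otherwise $X$ is a triple that has $g\ge0$ or is critical. In the first case its nominal weight is at least $1$. In the second, by (C) and the definition of $y$, we added at least the missing $\eta$.

ii) The first statement follows from (L1). If $\Delta\le-1$, all multisets in $\cR$ are feasible, and so is the pair $\{A_0,A_0\}$. Hence $\{A_0,A_0,Z_0\}$ weighs at least $1+\tau$.

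iii) All multisets in $\cR$ are feasible, so $s\ge0$ and each of them has weight in $[1,1+s]$. Let $\phi=w-\hat w$. The multisets $\{A_0,A_0,Z_0\}$ and $\{A_R\}\cup J$ give $\phi(A_0),\phi(A_R)\in[0,s]$. Put $\beta=\phi(Z_R)-\phi(Z_{R+1})$. Comparing $\{A_{R-b},A_b,Z_R\}$ with $\{A_{R-b},A_{b+1},Z_{R+1}\}$ gives
$$|\phi(A_{b+1})-\phi(A_b)-\beta|\le s\qquad(0\le b<R).$$
Summing over $b$ yields $|\beta|\le2s$. Hence $|\phi(A_b)|\le4Rs$ for all $b$. Since each $Z_a$ lies in a triple of $\cR$, also $|\phi(Z_a)|\le9Rs$.

A special type or selector $t$ of index $a$ lies in a triple with $g=0$ and two ruler types, namely $\{t,A_{R-a},Z_R\}$ or $\{A_0,A_a,t\}$. So $\xi_t\ge0$. Moreover, $\xi$ sums to at least $1$ over each feasible critical triple.

If $y_v=1$, let $\xi'_v$ be the sum of $\xi$ over a feasible critical triple $\{Y_v,B_v,c\}$. Otherwise let $\xi'_v=\xi_{Y_v}$. Then $\xi'\ge y$, and for $uv\in E$,
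$$\xi_{S_{uv}}\ge(1-y_u)(1-y_v)-(\xi'_u-y_u)-(\xi'_v-y_v).$$
By the choice of $K$, the expression to be bounded is at least $\sum_vm_v\xi'_v+\sum_{uv}m_{uv}\xi_{S_{uv}}$. This is at least $F(y)$, because $m_v\ge\sum_um_{uv}$.
\end{proof}

\subsection{When $k\ge41$}\label{sec:np}

\begin{proof}[Proof of Theorem \ref{thr:fully}.iii)]
We decide whether a graph $(V,E)$ with $N$ vertices has a vertex cover of size at most $t\le N$. Set $m_v=N$ and $m_{uv}=1$, so $K=N^2$. Give the $2N$ types $Y_v,B_v$ distinct Sidon numbers as indices, and let $R$ be twice the largest. The small ruler types are $Z_0,Z_R,Z_{R+1}$. For each $v$ there is one selector, of index $a(Y_v)+a(B_v)-1$. Selectors and the types $B_v$ have offset $3$. Then (C) holds, and by \eqref{eq:triple}, $y$ is the characteristic vector of $U$ when $\Delta=0$.

Selector $c$ has mass $m_c=(N^2p_c-\eta(N-1))/\hat w_c$, which lies in $[K,kN^2p_c]$. Let $\mu_0=\sum_{t'\ \mathrm{special}}m_{t'}+kN^2p(C)$ and
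$$M=27R\mu_0+k(\mu_0+N^2p(C)+N+1).$$
These numbers and $|\cR|$ do not depend on the anchor. By Claim \ref{cl:anchor}, we can thus choose an anchor with $d$ polynomial in $N$ and $(\omega-\tau)(M|\cR|+\mu_0)\le1$.

The profits of the selectors are multiples of $5$. We try all multiples $p^*$ of $5$ in $[0,p(C)]$, with $\Theta=\Phi_0+N^2p^*+\eta t$. When $\Delta=0$,
\begin{equation}\label{eq:vc}
\sum_{c\in U}m_c\hat w_c+\eta F(y)=N^2p^*+\eta\big(|U|+\#\{\hbox{edges not covered by }U\}\big).
\end{equation}
If $U$ is a vertex cover of size at most $t$, Lemma \ref{lem:gadget}.i) therefore gives a solution of cost at most $\Theta$ for $p^*=p(U)$.

Suppose there is no such cover. We show that, for each $p^*$, every solution costs at least $\Theta+\eta$.
\begin{itemize}
\item Let $\Delta=0$. As $m_c\ge K$ and $M\ge18R\mu_0$, Lemma \ref{lem:gadget}.iii) shows that the cost is at least $\Phi_0$ plus \eqref{eq:vc}. The number in parentheses in \eqref{eq:vc} is at least $t+1$.
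\item Let $\Delta\le-5$. By Lemma \ref{lem:gadget}.ii), the cost is at least $M|\cR|+M\tau\ge\Theta+\eta$.
\item Let $\Delta\ge5$. Large types weigh at least $(1-\omega)/2$, and small members at least $\tau$. So each multiset of $\cR$, each special type and each selector in $U$ is at most $\omega-\tau$ below its nominal weight. The cost is thus at least
$$\Phi_0+\sum_{c\in U}m_c\hat w_c-1\ge\Phi_0+N^2(p^*+5)-N^2-1\ge\Theta+\eta .$$
\end{itemize}
By Lemma \ref{lem:transfer}, polynomially many oracle calls decide \textsc{Vertex Cover}, with instance size and $1/\epsilon$ polynomial in $N$. The last statement follows because, under ETH, \textsc{Vertex Cover} cannot be solved in time $2^{o(N)}$ \cite[Chapter 14]{Cygan}.
\end{proof}

\subsection{When $k\ge4$}\label{sec:w1}

In Section \ref{sec:np} we needed $\omega-\tau$ to be tiny. Here we use the first anchor of Claim \ref{cl:anchor}, and instead place the selectors on $r$ geometrically growing scales.

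In \textsc{Multicolored Clique} we are given a graph with $r\geq 2$ vertex classes, each a copy of $[N]$, and seek a clique with one vertex $q_j$ in each class $j$. The problem is W[1]-hard with parameter $r$ \cite[Chapter 13]{Cygan}. We try all values $Q\in\{r,\dots,rN\}$ for $\sum_jq_j$.

\paragraph{The function $F$.}
For $z\in\{-rN,\dots,2rN\}^r$, let
$$\Psi(z)=\#\{j<l:\ z_j\hbox{ in class $j$ is not adjacent to }z_l\hbox{ in class }l\}+\Big(\sum_jz_j-Q\Big)^2,$$
where values outside $[N]$ are adjacent to nothing. Let $V=\{(j,i):j\in[r],\ -rN<i\le2rN\}$, and let $E$ join all pairs with different first coordinates. Encode $z$ by the vector $y(z)$ whose entry $(j,i)$ is $1$ if and only if $z_j\ge i$.

The function $\Psi$ is a sum of functions of at most two coordinates. Its mixed second differences lie in $[0,4]$, since the square contributes $2$ and the count contributes between $-2$ and $2$. Calling these differences $m_{uv}$, we can write, for $y=y(z)$,
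$$\Psi(z)=\psi_0+\sum_{v}\alpha_vy_v+\sum_{uv\in E}m_{uv}(1-y_u)(1-y_v),$$
with polynomially bounded integers $\psi_0,\alpha_v$. Put $\lambda=4|V|+\max_v|\alpha_v|$ and $m_v=\lambda+\alpha_v$. Then $m_v\ge\sum_um_{uv}$, and for a polynomially bounded constant $F_0$,
\begin{equation}\label{eq:F}
F(y(z))=\Psi(z)+\lambda\sum_jz_j+F_0 .
\end{equation}

\paragraph{The model.}
Take distinct Sidon numbers $\sigma_v$, $v\in V$, with maximum $\sigma$. Let $P_j=10\cdot100^j\sigma$, $R=P_r$ and $\theta=1/(4rN)$. The small ruler types have indices $0,P_1,\dots,P_r,R+1$. For $v=(j,i)$, set
$$a(Y_v)=\frac{P_j}{10}+\sigma_v,\qquad a(B_v)=\frac{9P_j}{10}+1-\sigma_v,\qquad o(B_v)=3-\theta i .$$
For $j\in[r]$ and $q\in[N]$ there is a selector $c_{j,q}$ of index $P_j$ and offset $3+\theta q$. The target is $p^*=\sum_j(10P_j+5)+\theta Q$.

To check (C), round these indices to the nearest multiple of $100\sigma$, and write the results in base $100$, in units of $\sigma$. Then $Y_{(j,i)}$, $B_{(j,i)}$ and $c_{j,q}$ have a single nonzero digit, in position $j$, equal to $1$, $9$ and $10$ respectively. A type $S_{uv}$ has two digits $1$. In a critical triple the rounded indices add up exactly. So a critical triple containing $S_{uv}$ contains two $Y$-types, and these are $Y_u,Y_v$ by the Sidon property. One containing $c_{j,q}$ contains types $Y_v,B_{v'}$ with first coordinate $j$ and $\sigma_v=\sigma_{v'}$, so $v=v'$. Note also that
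\begin{equation}\label{eq:gap}
\hbox{no small type or selector has index strictly between $P_j/5$ and $P_j$.}
\end{equation}

For $c=c_{j,q}$, let $m_c=\eta\lambda(r-1)q/\hat w_c$. Define
$$\mu_0=\sum_{t\ \mathrm{special}}m_t+\sum_{c\in C}(m_c+K),\qquad M=\big\lceil27R\mu_0+k(\mu_0+|F_0|+\lambda rQ+1)\big\rceil,$$
and $M_j=11^j\cdot6kM(|\cR|+1)$. The selector $c=c_{j,q}$ has mass $M_j+m_c$.

Finally, we add to the model, for each $j$, a type $h_j$ of profit $2L+1-5P_j$ and mass $M_j$. We take $L$ so large that $h_j$ together with the anchor type of weight $\omega$ is always feasible. The new types only add constraints, so parts ii) and iii) of Lemma \ref{lem:gadget} still hold.

Let $U_j$ be the set of selectors $c_{j,q}$ in $U$, and let $n_j=|U_j|$. The cost of a solution is
$$\Phi+\sum_{c\in U}m_cw_c+\sum_j\kappa_j,\qquad\hbox{where }\kappa_j=M_j\big(w(h_j)+w(U_j)\big).$$
Set $\Theta=\Phi_0+\sum_jM_j+\eta(F_0+\lambda rQ)$. By the choice of $M$,
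\begin{equation}\label{eq:theta}
\Theta+\eta\le M|\cR|+M\tau+\sum_jM_j .
\end{equation}

\begin{myclaim}\label{cl:one}
Every solution of cost less than $\Theta+\eta$ has $n_j=1$ for all $j$.
\end{myclaim}

\begin{proof}
Let $e=\sum_j(n_j-1)^+P_j$. From the profits of the selectors,
$$\Delta\le1+11e-10\sum_{j:\,n_j=0}P_j .$$
Suppose $e<P_j/3$. Then either $n_j=1$ and $\Delta\le4P_j$, or $n_j=0$ and $\Delta\le-6P_j$. In both cases $\{h_j\}\cup U_j$ is feasible, so $\kappa_j\ge M_j$.

If $e=0$, this applies to all $j$. If moreover some $n_j$ is $0$, then $\Delta\le-1$, and $\Phi\ge M|\cR|+M\tau$ by Lemma \ref{lem:gadget}.ii). This contradicts \eqref{eq:theta}.

If $e>0$, then $e\geq P_1$. Let $i$ be the largest index with $e\ge P_i/3$. For $j>i$ we have $n_j\le1$ and $\kappa_j\ge M_j$. For $j\le i$ we use $w(h_j)\ge1-\omega$ and $w(U_j)\ge n_j\tau$. Since $\omega\le\frac53\tau$ and $\sum_{j\le i}M_j\le\frac{11}{10}M_i$,
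$$\sum_j(\kappa_j-M_j)\ge\tau\Big(\sum_{j\le i}n_jM_j-\frac{11}6M_i\Big).$$
We have $\sum_{j\le i}n_jM_j\ge2M_i$. This is clear if $n_i\ge2$. Otherwise it follows from $\sum_{j<i}n_jP_j\ge e\ge P_i/3$, because $M_j/P_j\ge9M_i/P_i$ for $j<i$. Hence $\sum_j(\kappa_j-M_j)\ge\tau M_1/6\ge M(|\cR|+1)$, which again contradicts \eqref{eq:theta}.
\end{proof}

Now let $U=\{c_{1,q_1},\dots,c_{r,q_r}\}$ and $\delta=\sum_jq_j-Q$. Then $\Delta=\theta\delta$, so $|\Delta|\le1/4$. By \eqref{eq:triple}, the critical triple $\{Y_{(j,i)},B_{(j,i)},c_{j,q_j}\}$ is feasible if and only if $q_j-\delta\ge i$. Thus $y=y(z)$ with $z_j=q_j-\delta$. We have $\sum_jz_j=Q-(r-1)\delta$ and $\sum_{c\in U}m_c\hat w_c=\eta\lambda(r-1)(Q+\delta)$. The terms in $\delta$ cancel, and \eqref{eq:F} gives
\begin{equation}\label{eq:total}
\Phi_0+\sum_jM_j+\sum_{c\in U}m_c\hat w_c+\eta F(y)=\Theta+\eta\Psi(z).
\end{equation}

\begin{myclaim}\label{cl:no}
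If there is no multicolored clique, every solution costs at least $\Theta+\eta$.
\end{myclaim}

\begin{proof}
By Claim \ref{cl:one}, we may assume that $U$ is as above. Let $c=c_{j,q_j}$. The pairs $\{h_j,c\}$ and $\{h_j,Z_{P_j}\}$ are feasible. The first gives $w(h_j)+w_c-1\ge0$. The second, with Lemma \ref{lem:gadget}.iii), gives $w(h_j)\ge1-\hat w_c-9Rs$, and hence $w(h_j)+w_c-1\ge\eta\xi_c-27Rs$. As $M_j\ge K$, we obtain
$$\kappa_j\ge M_j+K(\eta\xi_c-27Rs).$$
Now substitute $w_t=\hat w_t+\eta\xi_t-18Rs$ for the special types and $w_c\ge\hat w_c-18Rs$ for the selectors. The negative multiples of $s$ add up to at most $27R\mu_0s\le Ms$ in absolute value. By Lemma \ref{lem:gadget}.iii), the cost is therefore at least \eqref{eq:total}. Finally, $\Psi(z)\ge1$.
\end{proof}

\begin{myclaim}\label{cl:yes}
If $q_1,\dots,q_r$ is a multicolored clique with sum $Q$, some solution costs $\Theta$.
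\end{myclaim}

\begin{proof}
For the corresponding $U$ we have $\Delta=0$, $z=q$ and $\Psi(z)=0$. Take the weights of Lemma \ref{lem:gadget}.i), and put $w(h_j)=1-\tau-\eta P_j\ge1-\omega$. By \eqref{eq:total}, the cost is $\Theta$.

It remains to check feasible multisets that contain some $h_j$. Their other members have total profit at least $5P_j$. If these include a type that is not small, or two small members, they weigh at least $\omega$, which suffices. Otherwise there is a single other member, and it is small. By \eqref{eq:gap} its index is at least $P_j$, so it weighs at least $\tau+\eta P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:fully}.ii)]
All parameters of the model are bounded by $2^{O(r)}N^{O(1)}$. By Claims \ref{cl:no} and \ref{cl:yes} and Lemma \ref{lem:transfer}, a fully polynomial oracle for $\cF_k$, called once for each $Q$, solves \textsc{Multicolored Clique} in time $2^{O(r)}N^{O(1)}$.
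\end{proof}

\end{document}
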